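# The Exact Limit of Entropy Production

Claude

*Autonomous unpublished manuscript*

# or
# Real Dynamics, Ideal Dynamics and the Kolmogorov Property

**Abstract**

*An irreversible macroscopic law (Real Dynamics) can imitate reversible microscopic motion (Ideal Dynamics) only within limits. We find these limits for every invertible probability-preserving system. Suppose that a macroscopic description lets relative entropies grow by at most a factor $1/(1-\varepsilon)$ per step. The largest entropy it can produce is then an explicit Abel mean of conditional block entropies, equal to the Kolmogorov–Sinai entropy at $\varepsilon=0$. We also bound from below the observable error of any Markov model that produces more. It follows that Prigogine's similarity to a relaxing Markov semigroup exists only for Kolmogorov systems, where it can attain the bound. In a closed quantum system of dimension $d$ the production is at most $2\varepsilon\log d$ per step, and the factor 2 is sharp.*

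## Introduction.

Kupervasser [1] proposed to resolve the paradoxes of irreversibility by replacing the reversible equations with a Real Dynamics of macroscopic variables that experiment cannot tell apart from them. His main example is Prigogine's "New Dynamics". He argues that the imitation can last forever in mixing systems, and for half of the return time in periodic and almost periodic ones. The argument is qualitative and raises four questions.

1) Which systems have an exact Real Dynamics?
2) How fast can a Real Dynamics produce entropy?
3) If the imitation is approximate, how large is the discrepancy that a given entropy production forces?
4) What is possible in a closed quantum system?

The first question goes back to Misra, Prigogine and Courbage [2, 3]. They sought an injective, positivity-preserving operator $\Lambda$ that turns the reversible evolution into a Markov semigroup converging to equilibrium. Mixing is necessary for this, and the Kolmogorov (K) property is sufficient [2–4]. Goodrich, Gustafson and Misra [5] proved necessity of the K-property in the version of the theory where $\Lambda$ is a projection. Vershik [6] studied such intertwinings as quasi-similarities of polymorphisms. For intertwinings between two reversible systems, Frączek and Lemańczyk [7] showed that the K-property passes to Markov quasi-images. The K-systems were recently identified as the Markov quasi-images of a Bernoulli shift [8].

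The closest work on the second question is by Goldstein and Penrose [9] and Goldstein [10]. They coarse-grain by the record of all future observations and show that, for ergodic systems, the resulting entropy grows asymptotically at the Kolmogorov–Sinai rate. Latora and Baranger [11] found the same rate numerically for cell coarse-graining. The existence of an effective dynamics for a coarse-grained quantum system is studied in [12].

These rates belong to particular coarse-grainings. We optimize over all coarse-grainings, allow any defect of closure, and assume neither chaos nor ergodicity. The optimum is found exactly in Theorem 1. Theorems 2–4 answer the remaining questions. To our knowledge these statements are new, apart from the construction credited in Section 4. The proofs are in the Appendices.

**Section 1. Macroscopic descriptions, their entropy and their closure**

Let $T$ be an invertible measure-preserving transformation of a standard probability space $(X,\mu)$. An ensemble is a probability density $\rho$. One step of Ideal Dynamics is $U\rho=\rho\circ T^{-1}$.

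A *description* is a Markov kernel $\Lambda$ that assigns to the microstate $x$ a random macrostate $Y$ in a standard Borel space. This covers division into cells, macroscopic variables, isotropic and anisotropic smoothing, and Prigogine's transformation. Write $\Lambda\rho$ for the law of $Y$ and $\nu=\Lambda1$ for its equilibrium law. With $D$ denoting relative entropy, the coarse-grained Gibbs entropy is

$$S(\rho)=-D(\Lambda\rho\,\|\,\nu).$$

Let $\alpha$ be a finite partition of $X$, and put $\rho_A=1_A/\mu(A)$. Start the system in a cell of $\alpha$ chosen with its equilibrium probability. The mean entropy produced in $t$ steps is

$$\Delta_t(\alpha)=\sum_{A\in\alpha}\mu(A)\,\big[S(U^t\rho_A)-S(\rho_A)\big].\tag{1}$$

Fix $\varepsilon\in[0,1]$ and put $q=1-\varepsilon$. We call $\Lambda$ **$\varepsilon$-closed** if

$$q\,D(\Lambda U\rho\,\|\,\Lambda U\rho')\le D(\Lambda\rho\,\|\,\Lambda\rho')\qquad\text{for all ensembles }\rho,\rho'.\tag{2}$$

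We call it **closed** if $\varepsilon=0$. Thus $\varepsilon$ limits how much information can return from the hidden variables to the macroscopic ones. For $\varepsilon=0$, (2) is the "less noisy" relation of Körner and Marton [13] between $\Lambda$ and $\Lambda U$. For $\varepsilon=1$ it imposes nothing.

Condition (2) does not assume a macroscopic equation of motion. It holds whenever there is a sub-Markov kernel $W$ with

$$W\Lambda=q\,\Lambda U\tag{3}$$

(Appendix A). Equation (3) describes a macroscopic law that declines to predict with probability $\varepsilon$ and otherwise predicts exactly. At $\varepsilon=0$ it is Prigogine's relation $W=\Lambda U\Lambda^{-1}$, without any requirement that $\Lambda$ be invertible.

**Section 2. The exact law of entropy production**

Let $\alpha_j=T^{-j}\alpha$ be the observation of $\alpha$ at time $j$, and let $\alpha_a^b=\alpha_a\vee\dots\vee\alpha_b$. An empty join is trivial. Put

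$$H_n=H(\alpha_0^{n-1}),\qquad h_m=H_{m+1}-H_m=H(\alpha_{-1}\mid\alpha_0^{m-1}).$$

The numbers $h_m$ decrease to the entropy rate $h(T,\alpha)$. The supremum of this rate over $\alpha$ is the Kolmogorov–Sinai entropy $h(T)$.

Let $L$ be independent of $x$, with $\Pr(L=n)=\varepsilon q^{n-1}$ for $n\ge1$. For $\varepsilon=0$ put $L=\infty$. The symbol $\mathbb E$ denotes the mean over $L$. Define

$$P_\alpha(\varepsilon)=\varepsilon\sum_{m\ge1}q^{m-1}h_m\quad(\varepsilon>0),\qquad P_\alpha(0)=h(T,\alpha).\tag{4}$$

The *window description* $\Lambda_\varepsilon$ reports the word $(\alpha_0(x),\dots,\alpha_{L-1}(x))$. At $\varepsilon=0$ it is the coarse-graining of [9].

**Theorem 1.** *For every $T$, $\alpha$ and $\varepsilon$,*

$$\max_{\Lambda\ \varepsilon\text{-closed}}\Delta_1(\alpha)=P_\alpha(\varepsilon).\tag{5}$$

*More precisely:*

*(a) Every $\varepsilon$-closed description satisfies $\Delta_t(\alpha)\le tP_\alpha(\varepsilon)$ for $t\ge1$. For $t=1$, condition (2) is needed only for the pairs $(\rho_B,\rho_A)$ with $B\in\alpha_{-m}^0$, $m\ge1$, and $B\subset A\in\alpha$.*

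*(b) The window description satisfies (3) and attains (5).*

*(c) If an $\varepsilon$-closed description resolves $\alpha$, meaning $H(\alpha\mid Y)=0$, then*

$$\Delta_t(\alpha)\le\mathbb E\,H(\alpha_{-t}\mid\alpha_0^{L-1}).$$

*The window description attains this bound at all times $t\ge1$ simultaneously.*

The ensembles in (a) are obtained by watching $\alpha$ for a while and selecting a record. No reversal of velocities or other microscopic control is involved.

In particular, a closed description never produces more than $h(T)$ per step. For a $C^1$ diffeomorphism of a compact manifold, Ruelle's inequality [14] bounds this by the mean sum of the positive Lyapunov exponents.

Summation by parts in (4) gives $P_\alpha(\varepsilon)=\varepsilon\,\mathbb E[H_{L+1}-H_1]$ for $\varepsilon>0$. This yields the following cases.

1) *Short memory.* If $C=\sum_{m\ge1}(h_m-h(T,\alpha))$ is finite, then $P_\alpha(\varepsilon)=h(T,\alpha)+C\varepsilon+o(\varepsilon)$. If the process $(\alpha_j)$ is Markov, then $P_\alpha(\varepsilon)=h(T,\alpha)$ for every $\varepsilon$.

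2) *Almost periodic motion.* Rotate the circle by a badly approximable $\theta$ and take $\alpha=\{[0,1-\theta),[1-\theta,1)\}$. The cells of $\alpha_0^{n-1}$ are $n+1$ arcs of length $O(1/n)$. Hence $H_n=\log n+O(1)$ and $P_\alpha(\varepsilon)=\varepsilon\log(1/\varepsilon)+O(\varepsilon)$.

3) *Periodic motion.* On a cycle of $p$ states, $P_\alpha(\varepsilon)\le\varepsilon(\log p-H_1)$. Equality holds to first order in $\varepsilon$ if $\alpha$ is generating. A production $\Delta>0$ per step therefore forces $1/\varepsilon\le(\log p)/\Delta$. The time scale of closure is limited by the logarithm of the return time.

**Section 3. Experimental distinction between Real and Ideal Dynamics**

Now let a *Real Dynamics* be a description $\Lambda$ together with any Markov kernel $W$ that preserves $\nu$. Its *error* is

$$\sup_\rho\ \mathrm{TV}(W\Lambda\rho,\ \Lambda U\rho),$$

where TV is total variation distance. This is the best advantage with which one observation can distinguish the prediction of $W$ from the true motion.

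One specific experiment records $\alpha$ at $m+1$ consecutive times in equilibrium and observes the macrostate one step later. Its advantage is

$$\delta_m=\sum_{B\in\alpha_{-m}^0}\mu(B)\,\mathrm{TV}(W\Lambda\rho_B,\ \Lambda U\rho_B).$$

Let $K_m$ be the number of cells of $\alpha_{-m}^0$, and put $\eta(\delta)=-\delta\log\delta-(1-\delta)\log(1-\delta)$.

**Theorem 2.** *(a) A Real Dynamics with error at most $\delta\le1$ satisfies, for every $m\ge1$,*

$$\Delta_1(\alpha)\le h_m+\delta(H_{m+1}+H_1)+2\eta(\delta),\tag{6}$$

$$\Delta_1(\alpha)\le h_m+2\delta_m\log K_m+2\eta(\delta_m).\tag{7}$$

*The same bounds hold for the production predicted by $W$, obtained by replacing $\Lambda U$ with $W\Lambda$ in (1).*

*(b) Let $G_\alpha(\delta)$ be the supremum of $\Delta_1(\alpha)$ over all Real Dynamics with error at most $\delta$. If $T\alpha\ne\alpha$, there is $c_\alpha>0$ such that, for $0<\delta\le1/2$,*

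$$\max\{P_\alpha(\delta),\ c_\alpha\,\delta\log(1/\delta)\}\le G_\alpha(\delta)\le2e\,P_\alpha(\delta)+3\delta H_1+2\eta(\delta).$$

*Thus $G_\alpha(\delta)$ has the exact order $P_\alpha(\delta)+\delta\log(1/\delta)$. Moreover, $G_\alpha(\delta)\to h(T,\alpha)$ as $\delta\to0$.*

If $T\alpha=\alpha$, no description produces any entropy from $\alpha$.

Consider again a cycle of $p$ states and a model that produces a fixed $\Delta>0$. We have $h_m\le(\log p)/(m+1)$ and $K_m\le p$. Take $m+1\ge2(\log p)/\Delta$. Then (7) gives

$$\delta_m\ge(1-o(1))\,\frac{\Delta}{4\log p}\qquad(p\to\infty).$$

A passive external observer therefore sees a discrepancy in records of length $O(\log p)$, far shorter than half of the return time.

**Section 4. Prigogine's "New Dynamics" and the Kolmogorov property**

The Pinsker algebra of $T$ consists of the sets $A$ with $h(T,\{A,A^c\})=0$. The system is a K-system if this algebra is trivial [15]. A Markov operator on $L^2(\mu)$ is one that preserves positivity, integrals and constants. Every such operator is given by a kernel.

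**Theorem 3.** *Under any closed description, $S(U^t\rho_A)$ is independent of $t\in\mathbb Z$ for every Pinsker set $A$ of positive measure. The following are equivalent.*

*(i) $T$ is a K-system.*

*(ii) Under some closed description, $t\mapsto S(U^t\rho_A)$ is nonconstant for every $A$ with $0<\mu(A)<1$.*

*(iii) There are Markov operators $\Lambda$ and $W$ on $L^2(\mu)$ such that $\Lambda$ is injective with dense range, $W\Lambda=\Lambda U$, and $\|W^t\rho-1\|_2\to0$ for every density $\rho\in L^2$.*

*In (iii), $\Lambda$ can be chosen with $\sup_\alpha\Delta_1(\alpha)=h(T)$, the largest possible value.*

The construction for (i)⇒(iii) is due to [2, 4]. The implication (iii)⇒(i) is the converse of their theorem. One could also approach it by passing to the path space of $W$ and using the disjointness argument of [7]. That route needs both $W$ and convergence to equilibrium, and it gives no rates. The implication (ii)⇒(i) needs neither.

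The equivalence of (i) and (iii) extends to measurable flows. A flow whose time-one map is K is a K-flow [16], and K-flows admit such a semigroup [4].

Mixing is therefore not enough. The horocycle flow of a compact hyperbolic surface is mixing and has zero entropy [17], so no closed description of it produces entropy. Mixing together with exponential instability is not enough for (iii) either. The product of a cat map and the time-one horocycle map has both properties and a nontrivial Pinsker algebra.

**Section 5. Closed quantum systems**

Let $V$ be a unitary operator on $\mathbb C^d$, and put $\mathcal U(\sigma)=V\sigma V^*$. A description is now a quantum channel $\Lambda$ into a finite-dimensional system $Y$.

Partitions are replaced by unital $*$-subalgebras $\mathcal B\subset M_d$, with trace-preserving conditional expectations $E_{\mathcal B}$. Let $\Phi$ be the standard maximally entangled state of the system and a reference $R$. Define

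$$f(\mathcal B)=I(R;Y)\quad\text{in the state }(\mathrm{id}\otimes\Lambda E_{\mathcal B})(\Phi).$$

Let $H(\mathcal B)$ be the same quantity for $\Lambda=\mathrm{id}$. In particular, $H(M_d)=2\log d$.

For a subalgebra $\mathcal A$ put $\mathcal A_j=V^{-j}\mathcal AV^j$, and let $\mathcal A_a^b$ be generated by $\mathcal A_a,\dots,\mathcal A_b$. Define $H_n$, $h_m=H_{m+1}-H_m$ and $P_{\mathcal A}(\varepsilon)$ as before, with $P_{\mathcal A}(0)=0$. The entropy production is

$$\Delta(\mathcal A)=f(\mathcal A_0)-f(\mathcal A_{-1}).$$

If $\mathcal A$ is commutative with minimal projections $\Pi_i$, this is the mean increase of the von Neumann entropy of $Y$. The initial states are $\Pi_i/\mathrm{tr}\,\Pi_i$, taken with weights $\mathrm{tr}\,\Pi_i/d$.

**Theorem 4.** *(a) If $W\Lambda=q\Lambda\mathcal U$ with $W$ completely positive and trace non-increasing, then*

$$\Delta(\mathcal A)\le P_{\mathcal A}(\varepsilon)\le\varepsilon\,\big(2\log d-H(\mathcal A)\big).\tag{8}$$

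*(b) The first bound is attained whenever $V$ is a Clifford unitary and $\mathcal A$ is generated by Pauli strings. For every $d=2^N$ there is such an example, with $\mathcal A$ commutative, that attains the second bound up to $O(\varepsilon^2)$.*

*(c) If $W$ is a channel and $\frac12\|W\Lambda-\Lambda\mathcal U\|_\diamond\le\delta\le1$, then*

$$\Delta(\mathcal A)\le4\delta\log d+2(1+\delta)\,\eta\!\left(\frac{\delta}{1+\delta}\right).$$

By (c), a Markov law that produces a fixed entropy per step in a closed system of $N$ qubits differs from the unitary motion, in one step, by at least a constant times $1/N$. Here the experimenter may prepare states entangled with a reference.

**Section 6. Conclusions**

The agreement between Real and Ideal Dynamics proposed in [1] is governed by the function $P_\alpha$. Exact agreement permits entropy production up to the Kolmogorov–Sinai rate. A faithful, relaxing Real Dynamics exists precisely for K-systems. Periodic, almost periodic and finite quantum systems can produce entropy only with a defect of closure, whose minimal size is bounded above in Theorems 1, 2 and 4.

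The results concern an external experimenter and do not address the argument of [1] about self-observation. They also do not restrict kinetic equations that are asserted only for one special family of initial ensembles. Two optimization problems remain open: the exact value of $G_\alpha(\delta)$, and the exact quantum maximum for a general unitary.

**Appendix A. The two basic inequalities**

First, (3) implies (2). Complete $W$ to a Markov kernel by sending the missing mass to an extra point. The completed kernel maps $\Lambda\rho$ to $q\Lambda U\rho$ plus an atom of mass $\varepsilon$ at that point. The relative entropy of two such images is $qD(\Lambda U\rho\|\Lambda U\rho')$. Data processing gives (2).

Next, draw $x$ from $\mu$ and $Y$ from $\Lambda(x,\cdot)$. For a finite partition $\beta$ put

$$f(\beta)=I(\beta;Y)=\sum_{B\in\beta}\mu(B)\,D(\Lambda\rho_B\|\nu).$$

Since $U\rho_B=\rho_{TB}$, we have $\Delta_t(\alpha)=f(\alpha_0)-f(\alpha_{-t})$.

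Let $\beta$ refine $\gamma$, and write $C(B)$ for the cell of $\gamma$ containing $B$. The chain rule gives

$$f(\beta)-f(\gamma)=I(\beta;Y\mid\gamma)=\sum_{B\in\beta}\mu(B)\,D(\Lambda\rho_B\|\Lambda\rho_{C(B)}).\tag{A1}$$

This quantity lies between $0$ and $H(\beta\mid\gamma)$. Replacing $\Lambda$ by $\Lambda U$ in the sum gives $f(T\beta)-f(T\gamma)$. For an $\varepsilon$-closed description we conclude that

$$0\le f(\beta)-f(\gamma)\le H(\beta)-H(\gamma),\tag{A2}$$

$$q\,[f(T\beta)-f(T\gamma)]\le f(\beta)-f(\gamma).\tag{A3}$$

Inequality (A2) holds for every description.

**Appendix B. Proof of Theorem 1**

*(a)* Put $a_m=f(\alpha_{-m}^0)$ and $b_m=f(\alpha_{-m}^{-1})$, so that $\Delta_1(\alpha)=a_0-b_1$. Let $m\ge1$.

Apply (A3) with $\beta=\alpha_{-m}^0$ and $\gamma=\alpha_0$. Apply (A2) with the same $\beta$ and $\gamma=\alpha_{-m}^{-1}$. This gives

$$q(b_{m+1}-b_1)\le a_m-a_0,\qquad a_m-b_m\le h_m.$$

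Only the pairs of ensembles named in the theorem have been used. With $c_m=b_m-b_1$, the two inequalities combine to

$$\Delta_1(\alpha)\le h_m+c_m-q\,c_{m+1}.$$

Multiply by $q^{m-1}$ and sum over $1\le m\le n$. The last two terms telescope to $c_1-q^nc_{n+1}$. This is at most zero, because $c_1=0$ and $c_{n+1}\ge0$. Hence

$$\Delta_1(\alpha)\sum_{m=1}^nq^{m-1}\le\sum_{m=1}^nq^{m-1}h_m.\tag{B1}$$

Divide by $\sum_{m\le n}q^{m-1}$ and let $n\to\infty$. We obtain $\Delta_1(\alpha)\le P_\alpha(\varepsilon)$, including at $\varepsilon=0$. The bound for $t$ steps follows from $\Delta_t(\alpha)=\sum_{j=0}^{t-1}\Delta_1(T^j\alpha)$ and $P_{T\alpha}=P_\alpha$.

*(b)* Let $W$ delete the first letter of a word and discard words of length one. Since $\Pr(L=n+1)=q\Pr(L=n)$, we have $W\Lambda_\varepsilon=q\Lambda_\varepsilon U$. For $\varepsilon=0$, $W$ is the shift on infinite words.

The word reveals $L$, which is independent of $x$. Thus $f(\beta)=\mathbb E\,I(\beta;\alpha_0^{L-1})$ for every $\beta$. In particular $f(\alpha)=H_1$, and

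$$\Delta_t(\alpha)=\mathbb E\,H(\alpha_{-t}\mid\alpha_0^{L-1}).\tag{B2}$$

At $t=1$ this equals $P_\alpha(\varepsilon)$.

*(c)* Let $Y_j$ be drawn from $\Lambda(T^jx,\cdot)$. Then $Y_j$ determines $\alpha_j$. For a finite partition $\beta$ put $u_j=I(\beta;Y_j\mid\alpha_0^{j-1})$, so that $u_0=f(\beta)$.

Use the chain rule, and then (A3) for the partitions $T^j(\beta\vee\alpha_0^j)$ and $T^j\alpha_0^j$:

$$u_j=I(\beta;\alpha_j\mid\alpha_0^{j-1})+I(\beta;Y_j\mid\alpha_0^j)\ge I(\beta;\alpha_j\mid\alpha_0^{j-1})+q\,u_{j+1}.$$

Iterating and using $\Pr(L>j)=q^j$, we get

$$f(\beta)\ge\sum_{j\ge0}q^jI(\beta;\alpha_j\mid\alpha_0^{j-1})=\mathbb E\,I(\beta;\alpha_0^{L-1}).$$

Take $\beta=\alpha_{-t}$ and use $f(\alpha)=H_1$. This proves the bound, and (B2) gives equality for the window. ∎

**Appendix C. Proof of Theorem 2**

*(a)* Define $g$ like $f$, with $W\Lambda$ in place of $\Lambda$. The predicted production is $f(\alpha)-g(\alpha)$. Put $\beta=\alpha_{-m}^0$.

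We use the standard coupling argument for continuity of entropy. Given $B\in\beta$, couple $Y'\sim W\Lambda\rho_B$ and $Y''\sim\Lambda U\rho_B$ maximally. By enlarging the event of disagreement if necessary, we obtain an indicator $Z$ with $\Pr(Z=1\mid B)=\delta$ for every $B$, and with $Y'=Y''$ on $\{Z=0\}$. For $\zeta=\alpha$ or $\zeta=\beta$,

$$H(\zeta\mid Y')\le\eta(\delta)+(1-\delta)H(\zeta\mid Y',Z=0)+\delta H(\zeta\mid Z=1).$$

The middle term is unchanged when $Y'$ is replaced by $Y''$, so it is at most $H(\zeta\mid Y'')$. Also $Z$ is independent of $\zeta$. Exchanging the roles of $Y'$ and $Y''$ gives

$$|g(\zeta)-f(T\zeta)|\le\delta H(\zeta)+\eta(\delta).\tag{C1}$$

Data processing in (A1) gives $g(\beta)-g(\alpha)\le f(\beta)-f(\alpha)$. Hence

$$f(\alpha)-g(\alpha)\le f(\beta)-f(T\beta)+\delta H_{m+1}+\eta(\delta).$$

The partition $T\beta$ refines $\alpha_{-m}^{-1}$, so (A2) gives $f(\beta)-f(T\beta)\le h_m$. This bounds the predicted production. Applying (C1) with $\zeta=\alpha$ then yields (6).

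For (7), do not enlarge the event of disagreement. Then $\Pr(Z=1)=\delta_m$, and we use $H(\zeta\mid Z=1)\le\log K_m$ in the same computation.

*(b) Upper bound.* Take $m=\lfloor1/\delta\rfloor$. Monotonicity of the increments of $H_n$ gives $h_m\le H_{m+1}/(m+1)\le\delta H_{m+1}$. For $1\le j\le m$ we have $(1-\delta)^{j-1}\ge(1-\delta)^{1/\delta-1}\ge1/e$. Therefore

$$\delta H_{m+1}=\delta H_1+\delta\sum_{j=1}^mh_j\le\delta H_1+eP_\alpha(\delta).$$

Substitution in (6) gives the stated bound.

*First lower bound.* Use the window $\Lambda_\delta$, and let $W$ replace each discarded word by a fresh sample from $\nu$. Then

$$W\Lambda_\delta\rho=(1-\delta)\Lambda_\delta U\rho+\delta\nu.$$

This $W$ preserves $\nu$ and has error at most $\delta$. The production is $P_\alpha(\delta)$.

*Second lower bound.* Take $\Lambda=(1-\delta)\mathrm{Id}+\delta E_\alpha$, where $E_\alpha$ resamples $x$ within its cell of $\alpha$. Take $W=U$. The error is at most $\delta$. Since $Y$ determines $\alpha$, we have $\Delta_1(\alpha)=H(\alpha_{-1}\mid Y)$.

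Let $r(y)$ be the conditional measure, within the $\alpha$-cell of $y$, of the complement of the $\alpha_{-1}$-cell of $y$. The kernel $\Lambda$ is symmetric. So, given $Y=y$, the other cells of $\alpha_{-1}$ have total probability $\delta r(y)$, and each has probability at most $\delta$. Therefore

$$H(\alpha_{-1}\mid Y)\ge c_\alpha\,\delta\log(1/\delta),\qquad c_\alpha=\int r\,d\mu.$$

If $c_\alpha=0$, then $\alpha$ refines $T\alpha$. The two partitions have equally many cells, so they would coincide.

*The limit.* In (6), let $\delta\to0$ and then $m\to\infty$. In the other direction, $G_\alpha(\delta)\ge P_\alpha(\delta)\ge h(T,\alpha)$. ∎

**Appendix D. Proof of Theorem 3**

Let $\Lambda$ be closed. Taking $\rho'=1$ in (2) shows that $S(U\rho)\ge S(\rho)$ for every $\rho$. If $A$ is a Pinsker set, Theorem 1 gives $\Delta_1(\{A,A^c\})\le0$. The terms of this sum are nonnegative, so they vanish. The sets $T^tA$ are also Pinsker sets, so $S(U^t\rho_A)$ is constant. This proves the first assertion and (ii)⇒(i).

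*(iii)⇒(ii).* The description $\Lambda$ is closed by Appendix A. Injectivity gives $\Lambda\rho_A\ne1$, so $S(\rho_A)<0$. On the other hand,

$$0\le-S(U^t\rho_A)\le\|W^t\Lambda\rho_A-1\|_2^2\to0.$$

*(i)⇒(iii).* The Rokhlin–Sinai theorem [15] provides $\sigma$-algebras $\mathcal F_n=T^{-n}\mathcal F_0$ with these properties. They decrease in $n$, they jointly generate the whole $\sigma$-algebra, their intersection is the Pinsker algebra, and $H(\mathcal F_0\mid\mathcal F_1)=h(T)$. Let $E_n$ be the corresponding conditional expectations. Following [2, 4], put

$$\lambda_n=\frac{2^n}{1+2^n},\qquad p_n=\lambda_n-\lambda_{n-1},\qquad r_n=\frac{\lambda_{n-1}}{\lambda_n},$$

$$\Lambda=\sum_{n\in\mathbb Z}p_nE_n,\qquad W=U\Big(\tfrac12\mathrm{Id}+\sum_{n\in\mathbb Z}(r_n-r_{n-1})E_n\Big).$$

The sequence $r_n$ increases from $1/2$ to $1$, so both operators are Markov.

By (i), $L^2$ is the orthogonal sum of the constants and the spaces $Q_n=(E_n-E_{n+1})L^2$. We have $UQ_n=Q_{n-1}$. On $Q_n$, $\Lambda=\lambda_n\mathrm{Id}$ and $W=r_nU$. Hence $\Lambda$ is injective with dense range, and $W\Lambda=\Lambda U$. The norm of $W^t$ on $Q_n$ is $\lambda_{n-t}/\lambda_n$, which tends to zero. Since $W$ is a contraction, (iii) follows.

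*Optimality.* Let $s=\sup_\alpha\Delta_1(\alpha)$ for this $\Lambda$. Theorem 1 gives $s\le h(T)$. The kernel $\Lambda$ draws $n$ with probability $p_n$ and then applies $E_n$. Revealing $n$ increases mutual information by at most $H(p)$, which is finite. Thus

$$0\le\sum_np_nI(\beta;\mathcal F_n)-f(\beta)\le H(p).$$

Apply this to $\beta$ and to $T^t\beta$:

$$ts\ge\Delta_t(\beta)\ge\sum_np_n\,I(\beta;\mathcal F_n\mid\mathcal F_{n+t})-H(p).$$

Each conditional information increases under refinement of $\beta$, with supremum $H(\mathcal F_n\mid\mathcal F_{n+t})=t\,h(T)$. Common refinements approach these suprema for any finite set of indices $n$ at once. Hence $ts\ge t\,h(T)-H(p)$, also when $h(T)=\infty$. Divide by $t$ and let $t\to\infty$. ∎

**Appendix E. Proof of Theorem 4**

Write $T\mathcal B=V\mathcal BV^*$. We have $\mathcal UE_{\mathcal B}=E_{T\mathcal B}\mathcal U$, and $(\mathrm{id}\otimes\mathcal U)(\Phi)$ differs from $\Phi$ by a unitary on $R$. So replacing $\Lambda$ by $\Lambda\mathcal U$ turns $f(\mathcal B)$ into $f(T\mathcal B)$. In particular, $H(T\mathcal B)=H(\mathcal B)$.

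Let $\mathcal C\subset\mathcal B$. Then $E_{\mathcal C}=E_{\mathcal B}E_{\mathcal C}$, and

$$(\mathrm{id}\otimes\Lambda E_{\mathcal C})(\Phi)=(E_{\mathcal C}^{\mathsf T}\otimes\Lambda E_{\mathcal B})(\Phi).$$

Here $E_{\mathcal C}^{\mathsf T}$ has the transposed Kraus operators. It is a channel because $E_{\mathcal C}$ is unital. Dilate it to an isometry $R\to R_1R_2$, with $R_1$ its output. Then

$$f(\mathcal B)-f(\mathcal C)=I(R_2;Y\mid R_1).\tag{E1}$$

By strong subadditivity [18], this is nonnegative and cannot increase when a channel acts on $Y$.

*(a)* Comparing $\Lambda$ with the identity channel in (E1) gives (A2) for subalgebras. Next, complete $W$ to a channel by an orthogonal failure state. After $\Lambda$, failure has probability $\varepsilon$ independently of $R$. The mutual information at the output is therefore $qf(T\mathcal B)$, and (E1) gives (A3).

The proof of (B1) used only (A2), (A3) and the invariance of $H$, so it applies here. Finally, $h_m\ge0$ and $\sum_{m\ge1}h_m\le2\log d-H(\mathcal A)$. This gives (8), including $\Delta(\mathcal A)\le0$ at $\varepsilon=0$.

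*(b)* Put $\mathcal C_n=\mathcal A_0^{n-1}$. These algebras stabilize, so there is $n_0\ge2$ for which $\mathcal C_{n_0}$ is invariant under $T$. Define

$$\Lambda(\sigma)=\bigoplus_{n=1}^{n_0}\Pr\big(\min(L,n_0)=n\big)\,E_{\mathcal C_n}(\sigma).$$

Let $W$ discard block 1. For $1<n<n_0$, let it send block $n$ to block $n-1$ by $E_{\mathcal C_{n-1}}\mathcal U$. Let it send block $n_0$ to itself by $q\,\mathcal U$ and to block $n_0-1$ by $\varepsilon E_{\mathcal C_{n_0-1}}\mathcal U$. Since $\mathcal C_{n-1}\subset T\mathcal C_n$, we have $W\Lambda=q\Lambda\mathcal U$.

An algebra $\mathcal B$ generated by Pauli strings corresponds to a subspace of $\mathbb F_2^{2N}$, of dimension $k$ say. The map $E_{\mathcal B}$ averages the conjugations by the $2^{2N-k}$ strings in the symplectic complement. These strings send $\Phi$ to mutually orthogonal states, so $H(\mathcal B)=k\log2$. For two such algebras, $E_{\mathcal C}E_{\mathcal B}=E_{\mathcal B\cap\mathcal C}$. The dimension formula for subspaces now gives, for $\varepsilon>0$,

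$$f(\mathcal A_0)=H_1,\qquad f(\mathcal A_{-1})=\mathbb E\,H(\mathcal A_{-1}\cap\mathcal C_L)=H_1-\mathbb E\,h_L.$$

Thus $\Delta(\mathcal A)=P_{\mathcal A}(\varepsilon)$. For $\varepsilon=0$ both sides vanish.

For the example, take the $2N$ pairwise anticommuting Majorana strings $\gamma_1,\dots,\gamma_{2N}$. Their labels form a basis of $\mathbb F_2^{2N}$. The cyclic permutation of this basis is symplectic, so a Clifford unitary implements it up to signs. For $\mathcal A=\mathrm{span}\{1,\gamma_1\}$ we get $H_n=\min(n,2N)\log2$, and

$$\Delta(\mathcal A)=(1-q^{2N-1})\log2=\varepsilon\,\big(2\log d-H(\mathcal A)\big)+O(\varepsilon^2).$$

*(c)* Winter's inequality [19] states that, for two states at trace distance at most $\delta$, the conditional entropies $S(R\mid Y)$ differ by at most

$$\omega=2\delta\log\dim R+(1+\delta)\,\eta\big(\delta/(1+\delta)\big).$$

Define $g$ using $W\Lambda$. All the states concerned have the same marginal on $R$, so $|g(\mathcal B)-f(T\mathcal B)|\le\omega$. By (E1), $f-g$ increases with the algebra. Since $TM_d=M_d$,

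$$\Delta(\mathcal A)\le f(\mathcal A)-g(\mathcal A)+\omega\le f(M_d)-g(M_d)+\omega\le2\omega.\qquad∎$$

**Appendix F. Table of the classical and quantum results**

| | **Classical mechanics** | **Quantum mechanics** |
|---|---|---|
| Initial information | Partition $\alpha$ | Subalgebra $\mathcal A$ |
| Source of the inequalities | Data processing | Strong subadditivity |
| Bound with closure defect $\varepsilon$ | $P_\alpha(\varepsilon)$ | $P_{\mathcal A}(\varepsilon)$ |
| Attainment | Every system | Clifford dynamics, Pauli subalgebras |
| Bound with $d$ states | $\varepsilon(\log d-H(\alpha))$ | $\varepsilon(2\log d-H(\mathcal A))$ |
| Bound with exact closure | $h(T,\alpha)$ | Zero in finite dimension |
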